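\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\s}{\mathscr{S}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\set}{\mathscr{S}\mathrm{et}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Los}{{\L}o{\'s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
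\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Filter Quotients of $(\infty,1)$-Toposes via Pullback Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rasekh's theorem that a filter quotient of an elementary
$(\infty,1)$-topos is an elementary $(\infty,1)$-topos, and that the quotient functor
preserves all of its structure. We show that a space of pullback squares in the quotient is a
filtered colimit of spaces of pullback squares in the original category. Universes, subobject
classifiers and dependent products are then all read off from this one formula.

We also identify the underlying topos and the natural number object of the quotient, and we
recover the non-presentable examples coming from filter products.
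\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Filter Quotients and Foundations}
An elementary topos can be regarded as a world of sets, and a subobject of its final object as
a truth value in that world. The \emph{filter quotient} declares all truth values in a filter
$\Phi$ to be true. The result is a new elementary topos
\cite[Example A2.1.13]{Joh02}, \cite[V.9]{MLM94}. It generally lacks infinite coproducts, and so
the construction separates elementary toposes from Grothendieck toposes \cite{AJ82}.

Rasekh \cite{Ras21a} carried this construction into homotopy theory. For an elementary
$(\infty,1)$-topos $\E$ he defined a functor $P\colon\E\to\E_\Phi$ and proved that $\E_\Phi$ is
again an elementary $(\infty,1)$-topos. This produces non-presentable examples, including some with
non-standard natural numbers.

\subsection{What Do the Existing Proofs Require?}
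We know of three approaches to this result.
\begin{enumerate}
 \item \textbf{Commuting constructions with the quotient:} The proof in \cite{Ras21a} shows in
 turn that the quotient commutes with finite diagram categories, with cone categories, with slices
 and with the fibration of arrows and pullback squares. For universes it then invokes the
 fundamental theorem, which says that slices of $\E$ are elementary $(\infty,1)$-toposes. For
 natural number objects it uses the $1$-categorical theorem together with the comparison results of
 \cite{Ras21b}. Some of the steps were found independently for ultraproducts in \cite{BSS20}.
 \item \textbf{Logical functors:} One can combine the fundamental theorem with the theorem
 on filtered colimits along $\infty$-logical functors, both in \cite{Ras22}. This moves the
 work into the proofs of two general theorems.
 \item \textbf{Model categories:} The papers \cite{Ras25a,Ras25b} treat filter quotients of model
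 categories and their strict universes. They need a suitable model category presenting $\E$.
\end{enumerate}

\subsection{Spaces of Pullback Squares}
For arrows $h$ and $p$, let $\Cart(h,p)$ be the space of pullback squares from $h$ to $p$.
Being a universe, being a subobject classifier and being a dependent product are all finite limit
conditions on these spaces and on mapping spaces. Starting from the usual formula for
mapping spaces in $\E_\Phi$, we show in a few lines that
\[ \Cart(Ph,Pp)\simeq\colim_{U\in\Phi^{op}}\Cart(h\times U,p). \]
Filtered colimits of spaces commute with finite limits, so $P$ preserves the three
structures for the same reason. We never form the filter quotient of a diagram category, a cone
category or a slice. We use no theorem about elementary toposes or elementary
$(\infty,1)$-toposes, only the definitions.

Several ingredients come from earlier work. The formula for mapping spaces is the classical
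definition of the filter quotient, and it is also used in \cite{Ras21a}. The view of the quotient as a
category of fractions is that of \cite{AJ82}. The description of universes by pullback squares is due to
Gepner and Kock \cite{GK17}; see also \cite{Ste20,Uem25}. The description of dependent
products is a form of Weber's distributivity pullbacks \cite{Web15}, which appear for
$(\infty,1)$-categories in \cite{EH20}. The displayed formula is the mapping space counterpart of the
comparison of fibrations in \cite{Ras21a}, which is derived there from the comparisons for diagram
categories and slices, and is applied only to universes. The argument closest to ours is Uemura's proof
that a morphism of Grothendieck $(\infty,1)$-toposes with an indexed left adjoint preserves
universes \cite[Sections 4 and 5]{Uem25}. Our functor $P$ need not have a left adjoint, and the system
of arrows $h\times U$ takes its place. Our contribution is the direct proof of the formula and the
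reduction of the theorem to it and to the formula for mapping spaces.

\subsection{Main Results}
We reprove the following theorem.

\begin{theorem*}[Rasekh]
Let $\E$ be an elementary $(\infty,1)$-topos, and let $\Phi$ be a filter in $\Sub(1)$.
\begin{enumerate}
 \item (Theorem \ref{thm:main}) $\E_\Phi$ is an elementary $(\infty,1)$-topos, and
 $P\colon\E\to\E_\Phi$ preserves finite limits, finite colimits, dependent products, the subobject
 classifier and universes.
 \item (Theorem \ref{thm:tau}) $P$ induces an equivalence $\tau_0(\E)_\Phi\simeq\tau_0(\E_\Phi)$.
 \item (Theorem \ref{thm:nno}) $P$ preserves natural number objects.
 \item (Corollary \ref{cor:groth}) If $\tau_0(\E)_\Phi$ is not a Grothendieck topos, then $\E_\Phi$ is
 not a Grothendieck $(\infty,1)$-topos.
\end{enumerate}
\end{theorem*}

The method also gives the accompanying results of \cite{Ras21a}: the agreement of the constructions
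in different models (Remark \ref{rem:models}), the theorems of \Los\ type (Lemma \ref{lem:los},
Corollary \ref{cor:los}) and the non-presentable examples (Example \ref{ex:nonpres}). Two statements
made there for arbitrary finitely complete categories need an extra hypothesis, which in each case
holds in every elementary $(\infty,1)$-topos (Remarks \ref{rem:colim} and \ref{rem:strict}).

\subsection{Outline}
Section \ref{sec:review} recalls the definitions and restates them in terms of pullback squares.
Section \ref{sec:quotient} contains the proof of the theorem. Section \ref{sec:products} applies it
to filter products, and Section \ref{sec:future} raises two questions.

\subsection{Background and Notation}
We assume the basic theory of limits, slices and adjunctions in $(\infty,1)$-categories
\cite{Lur09}. Limits, colimits and fibers are meant in the homotopy invariant sense unless we call
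them strict. Throughout, $\C$ is an $(\infty,1)$-category with finite limits, $1$ is its final object,
and $\tau_0\C$ is its full subcategory of $0$-truncated objects. We write $\s$ for the
$(\infty,1)$-category of spaces. An \emph{embedding} of spaces is an equivalence onto a union of
path components, and a space is \emph{$(-1)$-truncated} if it is empty or contractible. When $\C$
is large, we allow large spaces where necessary.

\section{Review of Concepts}\label{sec:review}

\subsection{Filtered Colimits and Arrow Categories}
We use three standard facts.
\begin{enumerate}
 \item[(F1)] Filtered colimits of spaces commute with $\pi_0$ and with finite limits
 \cite[Proposition 5.3.3.3]{Lur09}. In particular they preserve contractibility,
 $(-1)$-truncatedness and embeddings.
 \item[(F2)] Let $\D=\colim_i\D_i$ be a colimit of $(\infty,1)$-categories over a filtered poset. Every
 object of $\D$ comes from some $\D_i$. For $X,Y$ in $\D_i$, the mapping space between their
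 images in $\D$ is the colimit over $j\geq i$ of the mapping spaces between their images in $\D_j$.
 \item[(F3)] The mapping space from $h\colon A'\to A$ to $p\colon B'\to B$ in $\Fun(\Delta^1,\C)$ is
 \[ \Sq(h,p)\simeq\Map(A',B')\times_{\Map(A',B)}\Map(A,B), \]
 naturally in $h$, $p$ and $\C$.
\end{enumerate}
To see (F2), present the diagram by a strict diagram of quasi-categories. Its strict colimit
computes $\D$, since categorical equivalences are stable under filtered colimits. Both the set of
vertices and the mapping complexes $\mathrm{Hom}^R$ commute with strict filtered colimits.

\begin{definition}
Let $\O_\C\subset\Fun(\Delta^1,\C)$ be the subcategory whose objects are all arrows and whose
morphisms are the pullback squares. We write $\Cart(h,p)$ for its mapping spaces. Thus $\Cart(h,p)$
is a union of path components of $\Sq(h,p)$.
\end{definition}

The functor $\cod\colon\O_\C\to\C$ is a right fibration, whose fiber over $A$ is the maximal
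subgroupoid $(\C_{/A})^{core}$ \cite[6.1.3]{Lur09}. So for each $f\colon X\to Y$ it induces an
equivalence
\begin{equation}\label{eq:slice}
 (\O_\C)_{/f}\simeq\C_{/Y}.
\end{equation}
Under this equivalence, $\dom\colon(\O_\C)_{/f}\to\C_{/X}$ is the pullback functor $f^*$.

\subsection{Elementary \texorpdfstring{$(\infty,1)$}{(oo,1)}-Toposes}
Our definitions are those of \cite{Ras21a}. An arrow $p\colon B'\to B$ determines a map of right
fibrations $\C_{/B}\to\O_\C$, given on fibers by
\[ \chi_A\colon\Map(A,B)\to(\C_{/A})^{core},\qquad a\mapsto a^*p. \]
The monomorphisms form a union of contractible components $\Sub(A)\subset(\C_{/A})^{core}$.

\begin{definition}\leavevmode
\begin{enumerate}
 \item An arrow $p$ is a \emph{universe} if every $\chi_A$ is an embedding. We say $\C$ has
 \emph{sufficient universes} if every arrow is a pullback of a universe.
 \item A monomorphism $p$ is a \emph{subobject classifier} if every $\chi_A$ is an equivalence onto
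 $\Sub(A)$, so that $B$ represents $\Sub$.
 \item Given $Z\xrightarrow{g}X\xrightarrow{f}Y$, a \emph{dependent product} of $g$ along $f$ is an
 object $\Pi$ of $\C_{/Y}$ with a map $\varepsilon\colon f^*\Pi\to Z$ over $X$ such that
 \begin{equation}\label{eq:pi}
  \Map_{/Y}(A,\Pi)\to\Map_{/X}(f^*A,Z),\qquad a\mapsto\varepsilon\circ f^*a,
 \end{equation}
 is an equivalence for all $A$ in $\C_{/Y}$. We call $\C$ \emph{locally Cartesian closed} if all
 dependent products exist or, equivalently, if every $f^*$ has a right adjoint.
\end{enumerate}
An \emph{elementary $(\infty,1)$-topos} is a locally Cartesian closed $(\infty,1)$-category with
finite limits, finite colimits, a subobject classifier and sufficient universes.
\end{definition}

\begin{definition}
A \emph{triple} $(B,b,u)$ consists of maps $b\colon1\to B$ and $u\colon B\to B$. A morphism
$(N,o,s)\to(B,b,u)$ is a map $\varphi\colon N\to B$ together with homotopies $\varphi o\simeq b$ and
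$\varphi s\simeq u\varphi$. A \emph{natural number object} is an initial triple, meaning that its
space of morphisms to each triple is contractible.
\end{definition}

We now express the topos axioms through $\Cart$.

\begin{lemma}\label{lem:dict}\leavevmode
\begin{enumerate}
 \item An arrow $p$ is a universe if and only if $\Cart(h,p)$ is $(-1)$-truncated for every arrow $h$.
 \item A monomorphism $p$ is a subobject classifier if and only if $\Cart(h,p)$ is contractible for
 every monomorphism $h$.
 \item Given $Z\xrightarrow{g}X\xrightarrow{f}Y$ and $\Pi$ in $\C_{/Y}$, let $q\colon f^*\Pi\to\Pi$ be the
 projection and $\kappa\colon q\to f$ the pullback square. A map $\varepsilon\colon f^*\Pi\to Z$ over
 $X$ makes $\Pi$ a dependent product if and only if, for every arrow $h$, the square
 \begin{equation}\label{eq:square}
 \begin{tikzcd}[column sep=5em]
  \Cart(h,q)\arrow[r,"\varepsilon\circ\dom(-)"]\arrow[d,"\kappa_*"'] &
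  \Map(\dom h,Z)\arrow[d,"g_*"]\\
  \Cart(h,f)\arrow[r,"\dom"] & \Map(\dom h,X)
 \end{tikzcd}
 \end{equation}
 is a pullback of spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:slice}, the map $\C_{/B}\to\O_\C$ is the projection $(\O_\C)_{/p}\to\O_\C$. So the fiber
of $\chi_A$ over $h\colon A'\to A$ is $\Cart(h,p)$. This gives (1) and (2).

For (3), a point of $\Cart(h,f)$ corresponds under \eqref{eq:slice} to an object $A$ of $\C_{/Y}$,
and every object arises from some $h$. Again by \eqref{eq:slice}, the map between the vertical
fibers of \eqref{eq:square} at this point is \eqref{eq:pi}.
\end{proof}

\subsection{Filters}
The subobjects of $1$ form a poset $\Sub(1)$ whose meets are products. A \emph{filter} in it is an
upward closed subset $\Phi$ that contains $1$ and is closed under binary products. We fix such a $\Phi$.
The poset $\Phi^{op}$ is filtered, and $\colim_U$ always denotes a colimit over $\Phi^{op}$.

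For an object, arrow or square $X$ and for $U\in\Phi$, we write $X_U=X\times U$, and
$\pi\colon X_U\to X$ for the projection. The following facts are immediate.
\begin{itemize}
 \item If an object $A$ admits a map to $U$, then $\pi\colon A_U\to A$ is an equivalence.
 \item For an arrow $h$, the squares $h_U\to h_V$ (for $U\leq V$) are pullbacks. In particular
 $\pi\colon h_U\to h$ is a pullback.
 \item The functor $(-)_U\colon\C\to\C$ preserves pullbacks and binary products.
\end{itemize}

\section{The Filter Quotient of \texorpdfstring{$(\infty,1)$}{(oo,1)}-Categories}\label{sec:quotient}
In the first subsection we construct the quotient and compute its spaces of maps and of pullback
squares. In the second we deduce the main theorem.

\subsection{Maps and Pullback Squares in the Filter Quotient}

\begin{definition}[\cite{Ras21a}]\label{def:quot}
The \emph{filter quotient} is $\C_\Phi=\colim_U\C_{/U}$, where the transition functors are given by
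pullback. We let $P\colon\C\simeq\C_{/1}\to\C_\Phi$ be the canonical functor.
\end{definition}

Three properties characterize $P$, and they are all that we will use.

\begin{proposition}\label{prop:Q}
The functor $P$ has the following properties.
\begin{enumerate}
 \item[(Q1)] It is essentially surjective.
 \item[(Q2)] It inverts $\pi\colon X_U\to X$ for all $X$ and all $U\in\Phi$.
 \item[(Q3)] The following map, natural in $X$ and $Y$, is an equivalence:
 \[ \colim_U\Map(X_U,Y)\xrightarrow{\ P\ }\colim_U\Map(P(X_U),PY)\simeq\Map(PX,PY). \]
\end{enumerate}
Any functor $Q\colon\C\to\D$ with these properties is of the form $F\circ P$ for an equivalence
$F\colon\C_\Phi\to\D$.
\end{proposition}

\begin{proof}
For $V\in\Phi$, the forgetful functor $\C_{/V}\to\C$ is fully faithful. Its right adjoint is the
transition functor $R_V\colon\C\to\C_{/V}$, with counit $\pi\colon X_V\to X$. So $R_V$ is essentially
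surjective and inverts the counit. With (F2) this gives (Q1) and (Q2).

Put $M(V)=\colim_U\Map_{/V}(R_V(X_U),R_VY)$. By (F2) and an interchange of colimits, the map in (Q3) is
$M(1)\to\colim_VM(V)$. For $U\leq V$, the map
\[ \Map(X_U,Y)\to\Map_{/V}(R_V(X_U),R_VY)\simeq\Map((X_U)_V,Y) \]
is composition with the equivalence $(X_U)_V\to X_U$. These $U$ are cofinal, so
$M(1)\to M(V)$ is an equivalence for every $V$. This gives (Q3).

For the last claim, recall that $R_V$ has a fully faithful left adjoint. It therefore identifies
$\Fun(\C_{/V},\D)$ with the full subcategory of $\Fun(\C,\D)$ of functors that invert the counit
(the dual of \cite[Proposition 5.2.7.12]{Lur09}). The limit $\Fun(\C_\Phi,\D)$ of these subcategories is
their intersection, so $Q\simeq F\circ P$ by (Q2). Comparing (Q1) and (Q3) for $P$ and $Q$ shows that
$F$ is essentially surjective and fully faithful.
\end{proof}

\begin{remark}\label{rem:models}
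Definition \ref{def:quot} is the one used in \cite{Ras21a} for quasi-categories and complete Segal
spaces. The construction given there for Kan enriched categories, like the classical one for
$1$-categories, keeps the objects of $\C$ and takes $\colim_V\Map(X_V,Y)$ as mapping spaces. It
satisfies (Q1) trivially. It satisfies (Q2) by the Yoneda lemma, since $(X_U)_V\simeq X_V$ for
$V\leq U$, and (Q3) by the computation of $M$ above. So all these constructions agree.
\end{remark}

On path components, (Q3) says that each map $PX\to PY$ is $Pf\circ(P\pi)^{-1}$ for some
$f\colon X_U\to Y$, which we call a \emph{representative}. It also says that two representatives of the same
map become homotopic after shrinking $U$.

\begin{lemma}\label{lem:los}\leavevmode
\begin{enumerate}
 \item Every arrow, span, cospan or composable pair in $\C_\Phi$ is equivalent to the image of one
 in $\C$.
 \item For $f,g\colon X\to Y$, we have $Pf\simeq Pg$ if and only if $f_U\simeq g_U$ for some $U\in\Phi$.
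 \item $Pf$ is an equivalence if and only if $f_U$ is an equivalence for some $U\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift the objects by (Q1) and choose representatives. In the four cases they have the form
\[ X_U\to Y,\qquad Y\leftarrow X_U\to Z,\qquad X_U\to Z\leftarrow Y_U,\qquad Z_V\to X_U\to Y. \]
In the last case we represent the second arrow first, and then regard the first as a map into
$P(X_U)$. These shapes are free categories on graphs, so there is no further coherence to check.

(2) This is (Q3) on path components, since $f_U\simeq g_U$ if and only if $f\pi\simeq g\pi$.

(3) If $f_U$ is an equivalence, then so is $Pf$ by (Q2). Conversely, let $g\colon Y_U\to X$ represent
an inverse of $Pf$. Then $P(fg)\simeq P\pi$ and $P(gf_U)\simeq P\pi$. After shrinking $U$ we have
$fg\simeq\pi$ and $gf_U\simeq\pi$ in $\C$. The functor $(-)_U$ inverts both projections. Thus $g_U$ has
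a left and a right inverse, so it is an equivalence. Since $f_Ug_U$ is an equivalence, so is $f_U$.
\end{proof}

\begin{lemma}\label{lem:lex}
$\C_\Phi$ has finite limits and $P$ preserves them. The image under $P$ of a square $\sigma$ is a
pullback if and only if $\sigma_U$ is a pullback for some $U\in\Phi$. The same holds for an arrow being
a monomorphism, and for an object being $0$-truncated.
\end{lemma}

\begin{proof}
By (Q3) and (F1), each functor $\Map(PA,P(-))$ preserves finite limits. So $P$ does, by (Q1). Since
cospans lift to $\C$, the category $\C_\Phi$ has pullbacks and a final object, and hence all finite
limits.

Each of the three conditions says that a certain map is an equivalence: the map from the initial
corner of the square to the pullback, the diagonal of the arrow, or the diagonal of the diagonal
of the object. Both $P$ and $(-)_U$ commute with forming these maps, so Lemma \ref{lem:los}(3) applies.
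\end{proof}

We can now prove the formula announced in the introduction.

\begin{proposition}\label{prop:cart}
For all arrows $h$ and $p$ of $\C$, the following map is an equivalence:
\[ \colim_U\Cart(h_U,p)\xrightarrow{\ P\ }\colim_U\Cart(P(h_U),Pp)\simeq\Cart(Ph,Pp). \]
\end{proposition}

\begin{proof}
The map is defined because $P$ preserves pullbacks. The corresponding map with $\Sq$ in place of $\Cart$ is an
equivalence by (F3), (Q3) and (F1). Our map is its restriction to unions of path components, so it
suffices to prove surjectivity on $\pi_0$.

A point of $\Cart(Ph,Pp)$ is represented by a square $\sigma\colon h_U\to p$ such that $P\sigma$ is
a pullback. By Lemma \ref{lem:lex}, some $\sigma_V$ is a pullback. The restriction of $\sigma$ to
$U\times V$ represents the same point, and by naturality of $\pi$ it is the composite
\[ h_{U\times V}\xrightarrow{\ \sigma_V\ }p_V\xrightarrow{\ \pi\ }p \]
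of two pullback squares. So it lies in $\Cart(h_{U\times V},p)$.
\end{proof}

\subsection{The Topos Structure of the Filter Quotient}

\begin{theorem}\label{thm:main}
Let $\C$ have finite limits. Then so does $\C_\Phi$, and $P$ preserves them. Moreover:
\begin{enumerate}
 \item $P$ preserves universes. If $\C$ has sufficient universes, so does $\C_\Phi$.
 \item $P$ preserves subobject classifiers.
 \item $P$ preserves dependent products. If $\C$ is locally Cartesian closed, so is $\C_\Phi$.
 \item If $\C$ has finite colimits and $(-)_U$ preserves them for all $U\in\Phi$, then $\C_\Phi$ has finite
 colimits and $P$ preserves them.
\end{enumerate}
In particular, every filter quotient of an elementary $(\infty,1)$-topos is an elementary
$(\infty,1)$-topos, and $P$ preserves all of this structure.
\end{theorem}

\begin{proof}
Finite limits were treated in Lemma \ref{lem:lex}. For (1)--(3) we check the conditions of
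Lemma \ref{lem:dict} in $\C_\Phi$. By Lemma \ref{lem:los}(1) it is enough to test them on arrows of the
form $Ph$. Each time we apply Proposition \ref{prop:cart} and (F1).

\emph{Universes:} If $p$ is a universe, then $\Cart(Ph,Pp)\simeq\colim_U\Cart(h_U,p)$ is a filtered
colimit of $(-1)$-truncated spaces, and so it is $(-1)$-truncated. Thus $Pp$ is a universe. If $h$ is
a pullback of $p$, then $Ph$ is a pullback of $Pp$, which gives the second claim.

\emph{Subobject Classifiers:} Let $p$ be a subobject classifier. By Lemma \ref{lem:lex}, $Pp$ is a
monomorphism, and every monomorphism of $\C_\Phi$ is equivalent to $Ph$ for a monomorphism $h$.
Each $h_U$ is then a monomorphism. So $\Cart(Ph,Pp)$ is a filtered colimit of contractible spaces,
and is contractible.

\emph{Dependent Products:} Let $(\kappa,\varepsilon)$ be a dependent product of $g$ along $f$, in the notation of
Lemma \ref{lem:dict}(3). The functor $P$ maps the square \eqref{eq:square} for
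$(h_U,\kappa,\varepsilon)$ to the square for $(P(h_U),P\kappa,P\varepsilon)$, naturally in $U$. Pass to
the colimit, using Proposition \ref{prop:cart} in the left column and (Q3) in the right column. This
shows that the square for $(Ph,P\kappa,P\varepsilon)$ is a filtered colimit of pullback squares, and so
a pullback. Thus $(P\kappa,P\varepsilon)$ is a dependent product of $Pg$ along $Pf$. The second claim follows
because composable pairs lift to $\C$.

\emph{Finite Colimits:} Under the hypothesis of (4), the functor
$\Map(P(-),PB)\simeq\colim_U\Map((-)_U,B)$ takes finite colimits to limits for every $B$. So $P$
preserves finite colimits. Since spans lift to $\C$, the category $\C_\Phi$ has pushouts and an
initial object, and hence all finite colimits.

Finally, in an elementary $(\infty,1)$-topos each $(-)_U$ has the right adjoint $(-)^U$, so the hypothesis
of (4) holds.
\end{proof}

\begin{remark}\label{rem:colim}
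In \cite{Ras21a} the preservation of finite colimits is stated for every $\C$ with finite limits. In
that generality a hypothesis such as the one in (4) is needed. Let $\C$ be the lattice
$\{0,a,b,c,1\}$ with $a,b,c$ pairwise incomparable, and let $\Phi=\{a,1\}$. Then $P$ is
$-\wedge a\colon\C\to\{0,a\}$, so $P(b\vee c)=a$ while $Pb\vee Pc=0$.
\end{remark}

Next we identify the underlying topos.

\begin{theorem}\label{thm:tau}
$P$ induces an equivalence $\tau_0(\C)_\Phi\simeq\tau_0(\C_\Phi)$.
\end{theorem}

\begin{proof}
The full subcategory $\tau_0\C$ is closed under finite limits and contains $\Phi$. By
Lemma \ref{lem:lex}, $P$ restricts to a functor $\tau_0\C\to\tau_0(\C_\Phi)$, which inherits (Q2) and
(Q3). It also satisfies (Q1): if $PX$ is $0$-truncated, then so is some $X_U$, and $P(X_U)\simeq PX$.
Now apply the last claim of Proposition \ref{prop:Q}.
\end{proof}

Natural number objects are handled by (Q3) directly.

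\begin{theorem}\label{thm:nno}
If $\C$ is Cartesian closed, then $P$ preserves natural number objects.
\end{theorem}

\begin{proof}
Let $(N,o,s)$ be a natural number object. Given a triple on an object $PA$ of $\C_\Phi$, choose
representatives $U\to A$ and $A_U\to A$ of its two maps, with the same $U$. They lift along
$\pi$ to maps $b\colon U\to B$ and $u\colon B\to B$, where $B=A_U$. The object $PU$ is final, and the
given triple is equivalent to $(PB,Pb,Pu)$.

For a functor $H\colon\C^{op}\times\C\to\s$, let $T(H)$ be the limit of the finite diagram
\[
\begin{tikzcd}
 H(1,U)\arrow[r,"b_*"] & H(1,B) &
 H(N,B)\arrow[l,"o^*"']\arrow[r,shift left,"s^*"]\arrow[r,shift right,"u_*"'] & H(N,B).
\end{tikzcd}
\]
For $H=\Map(P(-),P(-))$ this is the space of morphisms $(PN,Po,Ps)\to(PB,Pb,Pu)$, which we must show to
be contractible. By (Q3) and (F1), it is the filtered colimit over $V\leq U$ of the spaces $T(H_V)$, where
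\[ H_V=\Map((-)_V,-)\simeq\Map(-,(-)^V). \]
For $V\leq U$ the exponential $U^V$ is final. So $(B^V,b^V,u^V)$ is a triple in $\C$, and $T(H_V)$ is
the space of morphisms from $(N,o,s)$ to it. Each $T(H_V)$ is therefore contractible, and so is their colimit.
\end{proof}

\begin{corollary}\label{cor:groth}
Let $\E$ be an elementary $(\infty,1)$-topos. If $\tau_0(\E)_\Phi$ is not a Grothendieck topos, then
the elementary $(\infty,1)$-topos $\E_\Phi$ is not a Grothendieck $(\infty,1)$-topos.
\end{corollary}

\begin{proof}
The $0$-truncated objects of a Grothendieck $(\infty,1)$-topos form a Grothendieck topos
\cite[Theorem 6.4.1.5]{Lur09}. Now use Theorem \ref{thm:tau}.
\end{proof}

This completes the proof of the main theorem.

\section{Filter Products}\label{sec:products}
In this section $\Phi$ is a filter of subsets of a set $I$, and $\C$ has a \emph{strict} initial
object $\emptyset$, meaning that every map into $\emptyset$ is an equivalence. Initial objects
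of locally Cartesian closed $(\infty,1)$-categories are strict. For $S\subset I$, let $1_S$ be the
object of $\C^I$ that is $1$ on $S$ and $\emptyset$ elsewhere. The objects $1_S$ with $S\in\Phi$
generate a filter of subobjects of the final object. The resulting quotient of $\C^I$ is the
\emph{filter product} $\prod_\Phi\C$.

\subsection{\texorpdfstring{\Los}{Los}'s Theorem for Homotopies and Equivalences}

\begin{corollary}\label{cor:los}
Let $f=(f_i)$ and $g=(g_i)$ be parallel maps in $\C^I$.
\begin{enumerate}
 \item $Pf\simeq Pg$ if and only if $\{i:f_i\simeq g_i\}\in\Phi$.
 \item $Pf$ is an equivalence if and only if $\{i:f_i\text{ is an equivalence}\}\in\Phi$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $f\times1_S$ has components $f_i$ for $i\in S$ and $\id_\emptyset$ otherwise. Apply
Lemma \ref{lem:los} and the upward closure of $\Phi$.
\end{proof}

\begin{remark}\label{rem:strict}
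Strictness is also assumed in \cite{Ras25b}. The hypothesis in \cite{Ras21a}, that $1$ has just two
subobjects, is not enough. For example, let $\C$ be the category of abelian groups with a new
final object adjoined, let $I=\{1,2\}$, and let $\Phi$ be generated by $\{1\}$. The quotient defined there is
$\C\times\C_{/0}$, where $0$ is the zero group, and it does not invert $(\id,\,0\to\mathbb{Z})$.
\end{remark}

\subsection{Non-Presentable Examples}
Adelman and Johnstone \cite{AJ82} showed that $\prod_\Phi\set$ is a Grothendieck topos only if $\Phi$
is \emph{principal}, that is, $\bigcap\Phi\in\Phi$. We include a direct argument. It adapts the
classical diagonal proof that the ultrapower by a measure on $\kappa$ is not closed under
$\kappa^+$-sequences \cite[\S5]{Kan03}.

\begin{proposition}\label{prop:principal}
Let $\C$ be $\set$ or $\s$. If $\prod_\Phi\C$ has small coproducts, then $\Phi$ is principal.
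\end{proposition}

\begin{proof}
We may assume that $I$ is infinite. Choose a set $J$ with $|J|>|I|$, and regard it as a constant
family. Let $PK$ be a coproduct of $J$ copies of $1$, with injections $k_j$. There is a map
$c\colon PK\to PJ$ with $ck_j\simeq j$ for all $j\in J$. Replacing $K$ by some $K_U$, we may assume that
$c$ comes from maps $c_i\colon K_i\to J$. Let $J_i$ be the image of $c_i$. By Corollary \ref{cor:los}(1),
the set $S_j=\{i:j\in J_i\}$ lies in $\Phi$ for every $j$.

The union of those $J_i$ with $|J_i|\leq|I|$ has cardinality at most $|I|$, so it misses some $j_0$.
Thus $|J_i|>|I|$ for all $i\in S_{j_0}$. Put $T=S_{j_0}\setminus\bigcap\Phi$. By transfinite recursion,
choose points $d_i$ of $K_i$ for $i\in T$ such that the $c_i(d_i)$ are pairwise distinct. They
define a map $d\colon P1_T\to PK$.

By Theorem \ref{thm:main}(3), pullback along $d$ preserves coproducts, so $P1_T$ is the coproduct of
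the objects $d^*k_j$. The object $d^*k_j$ maps to $(cd)^*j\simeq P1_{T_j}$, where
$T_j=\{i\in T:c_i(d_i)=j\}$. The set $T_j$ has at most one element and is disjoint from
$\bigcap\Phi$, so it is disjoint from a member of $\Phi$. Hence $P1_{T_j}$ is initial. By strictness every
$d^*k_j$ is initial, and so is $P1_T$. By Corollary \ref{cor:los}(2), applied to $\emptyset\to1_T$, we get
$I\setminus T\in\Phi$. Therefore $\bigcap\Phi=S_{j_0}\cap(I\setminus T)$ lies in $\Phi$.
\end{proof}

\begin{example}\label{ex:nonpres}
Let $\Phi$ be any non-principal filter on $I$, such as the cofinite subsets of $\mathbb{N}$. The
$(\infty,1)$-category $\s^I$ is an elementary $(\infty,1)$-topos, its universes being the object
classifiers of \cite[6.1.6]{Lur09}. So $\prod_\Phi\s$ is an elementary $(\infty,1)$-topos with
underlying topos $\prod_\Phi\set$, by Theorems \ref{thm:main} and \ref{thm:tau}. By
Proposition \ref{prop:principal} it is not presentable, and so it is not a Grothendieck
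$(\infty,1)$-topos.
\end{example}

\section{Future Directions}\label{sec:future}
The proof suggests two questions.

\textbf{Other Inductive Types:} Theorem \ref{thm:nno} uses that a space of morphisms of triples is
a finite limit of mapping spaces. Which higher inductive types can be treated in the same way,
without the model structures of \cite{Ras25b}?

\textbf{Homotopy Filters:} Rasekh \cite{Ras21a} asks for a quotient that depends on more than the poset
$\Sub(1)$. The projection $h\times A\to h$ is a pullback square for every object $A$. For which
systems of objects $A$, not necessarily subobjects of $1$, is there an analogue of
Proposition \ref{prop:cart}?

\end{document}
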